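\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\ve}{\mathbf e}
\newcommand{\vb}{\mathbf b}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{\Large\bf Finite-Dimensional Random Attractors for the Stochastic
Benjamin-Bona-Mahony Equation up to the Critical Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Benjamin-Bona-Mahony equation on an arbitrary open subset of $\R^3$, with force and additive white noise in $H^{-1}$. For every flux of subcubic growth, a compact random attractor exists in $H^1_0$ exactly when the Poincar\'e inequality holds, and it has finite fractal dimension. The same is true at cubic growth if the flux is one-sided or the noise is below an explicit threshold. The exponent three is optimal: above it, solutions need not be unique, and for the flux $|u|^p\ve$ there are forces that admit no finite-dimensional attractor.
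\end{abstract}

{\bf Key words.} Stochastic Benjamin-Bona-Mahony equation, random attractor, critical exponent, fractal dimension, non-uniqueness.

{\bf MSC 2020.} Primary 60H15. Secondary 35B40, 35B41, 37L55.

\section{Introduction}

Let $Q$ be a nonempty open subset of $\R^3$, possibly unbounded and with no regularity of the boundary. We consider the stochastic Benjamin-Bona-Mahony (BBM) equation
\begin{equation}\label{bbm}
du-d(\Delta u)-\nu\Delta u\,dt+\nabla\cdot F(u)\,dt=g\,dt+dW,\qquad u|_{\partial Q}=0 .
\end{equation}
Here $\nu>0$, the flux $F$ maps $\R$ to $\R^3$, $g\in H^{-1}(Q)$, and $W$ is a two-sided Wiener process in $H^{-1}(Q)$. Our question is how fast $F$ may grow if the long-time dynamics in $H^1_0(Q)$ is to be described by a random attractor in the sense of \cite{CF,FS}.

The BBM equation originates in the theory of long waves \cite{BBM}; for its deterministic attractors see \cite{CKP,WY}. B.~Wang \cite{W} constructed a random attractor for \eqref{bbm} when $Q$ is a channel $D\times\R$, $g\in L^2(Q)$, $W=hw$ with $h\in H_0^1(Q)$ and $w$ a real Brownian motion, and the flux is at most quadratic: $|F'(s)|\le\gamma(1+|s|)$. Later papers treat Laplace-multiplier noise \cite{LW} and nonlinear colored noise \cite{CWWZ,CWZ}. To our knowledge, the quadratic restriction has not been removed for additive white noise.

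We assume only that $|F'(s)|\le\gamma(1+s^2)$, and prove the following.
\begin{itemize}
\item Equation \eqref{bbm} generates a continuous random dynamical system on $H^1_0(Q)$.
\item Suppose that $F(s)=o(|s|^3)$, or more generally that $|F(s)|\le \ve\cdot F(s)+o(|s|^3)$ for some vector $\ve$. Then, whatever $g$ and $W$ are, a random attractor exists if and only if $Q$ supports the Poincar\'e inequality. It has finite fractal dimension, and its radius has moments of all orders. For the remaining cubic fluxes the same holds under an explicit bound on the noise (Theorem \ref{main}).
\item For every $p>3$ and every $Q$, uniqueness of solutions can fail under the condition $|F'(s)|\le c|s|^{p-1}$ (Theorem \ref{nonuniq}). Finite dimensionality can fail even for the power $|s|^p\ve$ (Theorem \ref{infdim}).
\end{itemize}
In particular, take $F(s)=s\vb+|s|^p\ve$ with $p>1$ and $|\ve|=1$, on the channel of \cite{W}. Then \emph{a finite-dimensional random attractor exists for all $g$ and $W$ if and only if $p\le 3$.} The counterexamples have $W=0$ and singular forces in $H^{-1}$. One endpoint case is not decided here: for a cubic flux that is not one-sided, such as $s^3\ve$, and noise above our threshold, we obtain the random dynamical system but not the attractor.

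The main obstacle is dissipativity. If a stationary process $z$ is subtracted from $u$, the energy identity acquires the term $\int_QF(u)\cdot\nabla z\,dx$. For superquadratic $F$ this term outgrows the damping, however small $z$ is. We therefore let $z$ depend on the size $R$ of the solution, by averaging the noise over times of order $R^{-2}$. All errors are then $O(R^2)$. For a one-sided flux we gain a further small factor, because the equation forces the time average of $|F(u)|$ to be locally $o(R^3)$.

The interplay of additive noise with a large energy-preserving drift has been studied for stochastic ordinary differential equations in \cite{SS,LY,CES}. In particular, Li and Ying \cite{LY} estimate the time needed to pass between energy levels, as we do in Lemma \ref{global}. They obtain global flows when this part of the drift grows with a power less than $5/2$. We use the $B^{1/2}_{2,\infty}$ regularity of Brownian paths (cf.\ \cite{HV}) in place of their H\"older regularity. Compactness comes from Ball's energy method \cite{Ball}, which was applied to stochastic equations on unbounded domains in \cite{BL}. The dimension bound follows the covering scheme of \cite{De,LR}. The idea of producing non-uniqueness from a rescaled unstable profile held in place by a force comes from \cite{Vi,ABC}. In those papers the force depends on time; ours does not.

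Section 2 collects the results that we quote. The random dynamical system is constructed in Section 3, the uniform estimates occupy Section 4, and the main theorem is proved in Section 5. Section 6 contains the counterexamples.

We write $V=H^1_0(Q)$ and reserve $(\cdot,\cdot)$ and $\|\cdot\|$ for its inner product and norm, so that $\|u\|^2=\|u\|_2^2+\|\nabla u\|_2^2$, where $\|\cdot\|_p$ is the $L^p$ norm. Functions on $Q$ are extended by zero. The letter $c$ stands for deterministic constants that may vary. We use the Sobolev inequality in the form $\|u\|_6\le\|\nabla u\|_2$. The Poincar\'e inequality, assumed only where stated, is
\begin{equation}\label{poincare}
\|\nabla u\|_2^2\ge\lambda\|u\|_2^2\quad\text{for all }u\in V,\text{ with some }\lambda>0 .
\end{equation}

\section{Preliminaries}

Let $(\theta_t)_{t\in\R}$ be a measurable group of measure-preserving maps of a probability space $(\Omega,\mathcal F,P)$. General references for this section are \cite{Ar,BLL,FS}.

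\begin{defn}
A continuous random dynamical system on $V$ is a measurable map $\Phi:\R^+\times\Omega\times V\to V$, continuous in the last variable, with $\Phi(0,\omega,\cdot)=I$ and $\Phi(t+s,\omega,\cdot)=\Phi(t,\theta_s\omega,\Phi(s,\omega,\cdot))$.
\end{defn}

\begin{defn}
Let $\cD$ be a collection of families $B=\{B(\omega)\}$ of subsets of $V$. The following conditions are required for each $B\in\cD$ and almost every $\omega$.

(i) $K\in\cD$ is absorbing if $\Phi(t,\theta_{-t}\omega,B(\theta_{-t}\omega))\subseteq K(\omega)$ for all large $t$.

(ii) $\Phi$ is asymptotically compact if $\{\Phi(t_n,\theta_{-t_n}\omega,x_n)\}$ is precompact whenever $t_n\to\infty$ and $x_n\in B(\theta_{-t_n}\omega)$.

(iii) A measurable family $\cA\in\cD$ of compact sets is a $\cD$-random attractor if $\Phi(t,\omega,\cA(\omega))=\cA(\theta_t\omega)$ for $t\ge0$, and the Hausdorff semidistance from $\Phi(t,\theta_{-t}\omega,B(\theta_{-t}\omega))$ to $\cA(\omega)$ tends to zero as $t\to\infty$.
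\end{defn}

\begin{prop}[\cite{BLL,FS}; see {\cite[Section 2]{W}}]\label{abstract}
Let $\cD$ be closed under passing to subsets. An asymptotically compact continuous random dynamical system with a closed absorbing set $K\in\cD$ has a unique $\cD$-random attractor, and this attractor is contained in $K$.
\end{prop}

The fractal dimension of a compact set $Y$ is $\dim_fY=\limsup_{\eps\to0}\log n(\eps)/\log(1/\eps)$, where $n(\eps)$ is the least number of sets of diameter at most $\eps$ that cover $Y$. We estimate it with the Cwikel-Lieb-Rozenblum inequality \cite[Theorem XIII.12]{RS}: if $0\le q\in L^{3/2}(\R^3)$, then a subspace of $H^1(\R^3)$ on which $\int(|\nabla w|^2-qw^2)$ is negative definite has dimension at most $c\int q^{3/2}$.

\begin{prop}\label{clr}
If $0\le q\in L^{3/2}(Q)$ and $\eta>0$, there is an orthogonal projection $\Pi$ in $V$, of rank at most $c(\|q\|_{3/2}/\eta)^{3/2}$, such that
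\[
\int_Qqw^2\le\eta\|w\|^2+\|q\|_{3/2}\|\Pi w\|^2\quad\text{for all }w\in V.
\]
\end{prop}

\begin{proof}
The form $\int qw^2$ defines a self-adjoint operator on $V$ of norm at most $\|q\|_{3/2}$. Let $\Pi$ be its spectral projection for $(\eta,\infty)$, and apply the quoted inequality to $q/\eta$.
\end{proof}

\section{Stochastic Benjamin-Bona-Mahony equations}

In Sections 3--5 we assume
\begin{equation}\label{growth}
F\in C^1(\R;\R^3),\qquad F(0)=0,\qquad |F'(s)|\le\gamma(1+s^2).
\end{equation}
By the continuity of $F'$, for each $\eta>0$ we have
\begin{equation}\label{Fprime}
|F'(s)-F'(0)|\le\eta+c_\eta s^2 .
\end{equation}
Let $A=I-\Delta:V\to H^{-1}(Q)$ be the Riesz isometry, and put
\[
L=I-A^{-1},\qquad N(u)=-A^{-1}\nabla\cdot F(u),\qquad f=A^{-1}g .
\]
Thus $(Lu,v)=\int\nabla u\cdot\nabla v$ and $(N(u),v)=\int F(u)\cdot\nabla v$. The H\"older and Sobolev inequalities give
\begin{equation}\label{lip}
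\|N(u)\|\le\|F(u)\|_2,\qquad
\|N(u_1)-N(u_2)\|\le c(1+\|u_1\|^2+\|u_2\|^2)\|u_1-u_2\| .
\end{equation}
For $u\in C_c^\infty(Q)$ the function $F(u)\cdot\nabla u$ is the divergence of a compactly supported field. Hence $(N(u),u)=0$, and by density this holds on $V$. Moreover $N$ is weakly sequentially continuous: if $u_n\rightharpoonup u$ in $V$, then $F(u_n)$ is bounded in $L^2$ and tends to $F(u)$ in $L^1_{\rm loc}$.

Let $\Omega=\{\omega\in C(\R;V):\omega(0)=0\}$, let $P$ be the law of $A^{-1}W$, and set $\theta_t\omega=\omega(t+\cdot)-\omega(t)$. Each $\theta_t$ with $t\neq0$ is ergodic. The intensity of the noise is
\[
\sigma^2=\E\|\omega(1)\|^2=\E\|W(1)\|_{H^{-1}}^2<\infty .
\]
A solution of \eqref{bbm} is a continuous $V$-valued function such that
\begin{equation}\label{eq}
u(t)=u_0+\int_0^t\big(-\nu Lu+N(u)+f\big)\,ds+\omega(t).
\end{equation}
By \eqref{lip} there is a unique maximal solution, and it is global unless its norm is unbounded on a finite interval.

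For $\tau>0$ define
\[
z(t)=\omega(t)-\frac1\tau\int_t^{t+\tau}\omega(s)\,ds,\qquad
y(t)=\frac{\omega(t+\tau)-\omega(t)}{\tau},\qquad
\zeta_\tau(t)=\sup_{0\le s\le\tau}\|\theta_t\omega(s)\| .
\]
Then $\|z\|\le\zeta_\tau$ and $\|y\|\le\zeta_\tau/\tau$. The function $v=u-z$ is $C^1$, with $v'=-\nu Lu+N(u)+f+y$. Since $(N(u),u)=0$,
\begin{equation}\label{energy}
\frac12\frac d{dt}\|v\|^2+\nu\|\nabla v\|_2^2=(f+y-\nu Lz,v)-(N(u),z).
\end{equation}

\begin{lem}\label{noise}
Fix $T>0$. Let $\tau_0(\omega)$ be the largest number in $[0,1]$ such that
\begin{equation}\label{zeta}
\sup_{[0,T]}\zeta_\tau\le1\quad\text{and}\quad\int_0^T\zeta_\tau^2\,dt\le16\sigma^2T\tau
\qquad\text{for all }0<\tau<\tau_0(\omega).
\end{equation}
Then $\sup_{0\le s\le T}1/\tau_0(\theta_s\omega)$ is bounded by a random variable with moments of all orders.
\end{lem}

\begin{proof}
We may assume $\sigma>0$. For $\tau=2T/n$ put $X_j=\tau^{-2}\int_{(j-1)\tau}^{j\tau}\zeta_\tau^2\,dt$, $1\le j\le n$. By scaling, the law of $X_j$ depends on neither $j$ nor $n$. It has all moments, and $\E X_j\le4\sigma^2$ by Doob's inequality. The $X_j$ with $j$ of a given parity are independent, so $\E|\sum_j(X_j-\E X_j)|^{2m}\le c_mn^m$ for every $m$. Also $\E\sup_{[0,2T]}\zeta_\tau^{2m}\le c_mn\tau^m$. Hence the event
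\[
E_n=\Big\{\int_0^{2T}\zeta_\tau^2\,dt>10\sigma^2T\tau\Big\}\cup\Big\{\sup_{[0,2T]}\zeta_\tau>1\Big\}
\]
has probability $O(n^{-m})$ for every $m$. Let $n_0\ge2$ be the least integer such that no $E_n$ with $n\ge n_0$ occurs. Then $n_0$ has all moments. Since $\zeta_\tau$ increases with $\tau$ and $(n+1)/n\le3/2$, we get $\tau_0(\theta_s\omega)\ge\min\{1,2T/n_0\}$ for $0\le s\le T$.
\end{proof}

Consequently, the set of paths with
\begin{equation}\label{besov}
\sup_{0<\tau\le1}\frac1\tau\int_{-m}^m\zeta_\tau^2\,dt<\infty\quad\text{for every }m
\end{equation}
has full measure. It is invariant under all $\theta_t$, and we replace $\Omega$ by it.

\begin{lem}\label{global}
Assume \eqref{growth}. For all $\omega\in\Omega$ and $u_0\in V$ the solution of \eqref{eq} is global, and $\Phi(t,\omega,u_0)=u(t)$ is a continuous random dynamical system.
\end{lem}

\begin{proof}
Suppose that $u$ is unbounded on $[0,t_*)$ with $t_*<\infty$. For large $R$ let $s<t$ be the first times at which $\|u\|$ equals $R$ and $2R$. Take $\tau=R^{-2}$. If $R$ is large, then $\zeta_\tau\le1$ on $[0,t_*]$. By \eqref{energy}, \eqref{lip} and \eqref{besov},
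\[
(2R-1)^2-(R+1)^2\le CR+CR^3\int_s^t\zeta_\tau\le CR+CR^2(t-s)^{1/2},
\]
with $C$ independent of $R$. So $t-s$ is bounded below for large $R$. Taking $R=2^j$ contradicts $t_*<\infty$.

By \eqref{lip} and Gronwall's lemma, $\Phi$ is jointly continuous when $\Omega$ carries the topology of locally uniform convergence. The cocycle identity follows from uniqueness.
\end{proof}

When \eqref{poincare} holds, we set
\[
\delta=\frac{\nu\lambda}{1+\lambda},\qquad T=\frac1\delta,\qquad\text{so that}\qquad\nu\|\nabla v\|_2^2\ge\delta\|v\|^2 .
\]
We let $\cD$ consist of all families $B$ with $e^{-\delta t/2}\sup\{\|u\|:u\in B(\theta_{-t}\omega)\}\to0$ as $t\to\infty$. This collection contains all tempered families. It also contains the collection used in \cite{W}, whose rate is $\frac18\min\{\nu,\nu\lambda/4\}\le\delta/2$.

The attractor will be obtained under \emph{either} of the following conditions.
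\begin{itemize}
\item[(A)] There is $\ve\in\R^3$ such that $\displaystyle\limsup_{|s|\to\infty}\,\big(|F(s)|-\ve\cdot F(s)\big)/|s|^3\le0$.
\item[(B)] $\kappa\sigma^2\le10^{-6}\delta^2$, where $\displaystyle\kappa=\limsup_{|s|\to\infty}|F(s)|/|s|^3$.
\end{itemize}
Both hold for every noise if $F(s)=o(|s|^3)$. Neither restricts $g$.

\section{Uniform estimates}

Throughout this section \eqref{poincare} and \eqref{growth} are in force. We first show that a one-sided flux is controlled by a single linear functional of $N(u)$.

\begin{lem}\label{flux}
Assume {\rm(A)}. Let $\Pi$ be the orthogonal projection of $V$ onto a finite-dimensional subspace of $C_c^\infty(Q)$, and let $\eps>0$. There are $\phi\in V$ and $C>0$ such that
\[
\|\Pi N(u)\|\le(N(u),\phi)+\eps\|u\|^3+C\|u\|\quad\text{for all }u\in V .
\]
\end{lem}

\begin{proof}
By density we may take $u\in C_c^\infty(Q)$. There are a compact set $Q_0\subset Q$ and a constant $c_\Pi$ such that $\|\Pi N(u)\|\le c_\Pi\int_{Q_0}|F(u)|$.

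Given $\eta>0$, choose $s_0\ge1$ with $|F(s)|\le\ve\cdot F(s)+\eta|s|^3$ for $|s|\ge s_0$. Put $H(s)=\vartheta(s/s_0)F(s)$, where $\vartheta:\R\to[0,1]$ is smooth, vanishes on $[-1,1]$, and equals $1$ outside $[-2,2]$. With $c$ independent of $\eta$,
\[
|H|\le\ve\cdot H+\eta|s|^3,\qquad|H|\le c|s|^3,\qquad|H'|\le cs^2,\qquad|F-H|\le c_\eta|s| .
\]
Take a logarithmic cut-off $\chi\in C_c^\infty(\R^3;[0,1])$ with $\chi=1$ on $Q_0$ and $|x||\nabla\chi|\le\eta$. The function $\psi=(\ve\cdot x)\chi$ satisfies $|\nabla\psi-\chi\ve|\le|\ve|\eta$. Since $\|u\|_3\le\|u\|$,
\[
\int_{Q_0}|H(u)|\le\int_Q\chi\,\ve\cdot H(u)+\eta\|u\|^3\le\int_QH(u)\cdot\nabla\psi+c\eta\|u\|^3 .
\]
Now choose $\phi_0\in C_c^\infty(Q)$ with $\|\psi-\phi_0\|_{L^6(Q)}\le\eta$. Integration by parts gives
\[
\Big|\int_QH(u)\cdot\nabla(\psi-\phi_0)\Big|=\Big|\int_Q(\psi-\phi_0)H'(u)\cdot\nabla u\Big|\le c\eta\|u\|_6^2\|\nabla u\|_2 .
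\]
Replacing $H$ by $F$, we obtain $\int_{Q_0}|F(u)|\le(N(u),\phi_0)+c\eta\|u\|^3+c_\eta\|u\|$. Take $\eta$ small and $\phi=c_\Pi\phi_0$.
\end{proof}

The next lemma is the main estimate.

\begin{lem}\label{halving}
Assume {\rm(A)} or {\rm(B)}. There is a random variable $\rho(\omega)\ge1+\sup_{[0,T]}\|\omega\|$ such that, whenever $R\ge\rho(\omega)$ and $\|u_0\|\le R$,
\[
\sup_{0\le t\le T}\|\Phi(t,\omega,u_0)\|\le2R,\qquad\|\Phi(T,\omega,u_0)\|\le R/2 .
\]
Moreover, $\sup_{0\le s\le T}\rho(\theta_s\omega)$ is bounded by a random variable with moments of all orders.
\end{lem}

\begin{proof}
If $\sigma=0$, use \eqref{energy} with $y=z=0$. Otherwise take
\[
\tau=(320\,\sigma T/R)^2,
\]
and suppose that $R\ge1+\sup_{[0,T]}\|\omega\|$ and $\tau<\tau_0(\omega)$. By \eqref{zeta},
\begin{equation}\label{zetaR}
\int_0^T\frac{\zeta_\tau}\tau\,dt\le\frac R{80},\qquad
\int_0^T\zeta_\tau\,dt\le\frac{1280\,\sigma^2T^2}R,\qquad
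\int_0^T\zeta_\tau^2\,dt\le\frac c{R^2}.
\end{equation}
Let $t_1\le T$ be maximal with $\|u\|\le2R$ on $[0,t_1]$. On this interval $\|z\|\le1$ and $\|v\|\le2R+1$, so \eqref{energy} and \eqref{zetaR} give
\begin{equation}\label{step}
\|u(t)\|^2\le\Big(e^{-2\delta t}+\frac1{20}\Big)R^2+cR+\mathcal I,\qquad \mathcal I=2\int_0^{t_1}|(N(u),z)|\,dt .
\end{equation}
We show that $\mathcal I\le R^2/20+cR$.

Under (B), the number $\kappa'=2\cdot10^{-6}\delta^2/\sigma^2$ exceeds $\kappa$. Hence $|F(s)|\le\kappa'|s|^3+c|s|$ and $\|N(u)\|\le8\kappa'R^3+cR$. By \eqref{zetaR},
\[
\mathcal I\le20480\,\kappa'\sigma^2T^2R^2+c\le R^2/20+c .
\]

Under (A), fix $\eps\in(0,1)$ and choose $\Pi$ as in Lemma \ref{flux} with $\E\|(I-\Pi)\omega(1)\|^2\le\eps^2$. Let $\tau_1(\omega)$ be the variable that Lemma \ref{noise} assigns to the Wiener process $(I-\Pi)\omega$, and require also $\tau<\tau_1(\omega)$. Since $\|N(u)\|\le cR^3$,
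\[
\int_0^{t_1}|(N(u),(I-\Pi)z)|\,dt\le cR^3\cdot4\eps T\tau^{1/2}\le c\eps R^2 .
\]
With $\phi$ from Lemma \ref{flux}, equation \eqref{eq} yields
\[
\int_0^{t_1}(N(u),\phi)\,dt=(u(t_1)-u_0-\omega(t_1),\phi)+\int_0^{t_1}(\nu Lu-f,\phi)\,dt\le c_\eps R .
\]
Therefore $\int_0^{t_1}\|\Pi N(u)\|\,dt\le c\eps R^3+c_\eps R$, and so $\int_0^{t_1}\|\Pi N(u)\|^2dt\le c\eps R^6+c_\eps R^4$. By the Cauchy-Schwarz inequality and \eqref{zetaR},
\[
\int_0^{t_1}|(N(u),\Pi z)|\,dt\le c\sqrt\eps\,R^2+c_\eps R .
\]
The constants $c$ do not depend on $\eps$. A small deterministic $\eps$ therefore gives the claimed bound on $\mathcal I$.

Now set $\rho=C\big(1+\tau_0^{-1/2}+\tau_1^{-1/2}+\sup_{[0,T]}\|\omega\|\big)$ with $C$ large, omitting $\tau_1$ in case (B). For $R\ge\rho$ all the requirements above are met, and \eqref{step} gives
\[
\|u(t)\|^2\le\big(e^{-2\delta t}+\tfrac19\big)R^2\quad\text{on }[0,t_1].
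\]
Thus $t_1=T$, and $e^{-2}+\frac19<\frac14$ gives the bound at time $T$. The moment bound follows from Lemma \ref{noise}.
\end{proof}

By the Borel-Cantelli lemma, $\sup_{t\in\R}\rho(\theta_t\omega)/(1+|t|)<\infty$ on an invariant set of full measure. We restrict to this set and put
\[
r(\omega)=1+\sum_{j\ge0}2^{-j}\rho(\theta_{-jT}\omega),\qquad K(\omega)=\{u\in V:\|u\|\le r(\omega)\}.
\]
Then $r$ has all moments, and $r(\theta_t\omega)$ grows at most linearly in $|t|$. In particular $K\in\cD$.

\begin{lem}\label{absorb}
Under {\rm(A)} or {\rm(B)}, $K$ is absorbing in $\cD$.
\end{lem}

\begin{proof}
Let $u$ start at time $-t$ from $u_0\in B(\theta_{-t}\omega)$, where $B\in\cD$, and let $n=\lfloor t/T\rfloor$. Use the first bound of Lemma \ref{halving} on $[-t,-nT]$, and the second on each of the remaining $n$ intervals of length $T$. This gives
\[
\|u(0)\|\le2^{1-n}\big(\|u_0\|+\rho(\theta_{-t}\omega)\big)+\sum_{j=1}^n2^{-j}\rho(\theta_{-jT}\omega).
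\]
Since $\log2>1/2$, the first term tends to zero uniformly in $u_0$.
\end{proof}

\begin{lem}\label{compact}
Under {\rm(A)} or {\rm(B)}, $\Phi$ is asymptotically compact.
\end{lem}

\begin{proof}
Let $u_n$ be solutions on $[-t_n,0]$ with $u_n(-t_n)\in B(\theta_{-t_n}\omega)$, where $B\in\cD$ and $t_n\to\infty$. Take $\tau=T$, so that $\|z(t)\|\le r(\theta_t\omega)$, and put $v_n=u_n-z$.

Fix $j\geq 1$. By Lemma \ref{absorb}, $\|u_n(-jT)\|\le r(\theta_{-jT}\omega)$ for large $n$. By Lemma \ref{halving} and the equation, the $v_n$ are then uniformly bounded and uniformly Lipschitz on $[-jT,0]$. Along a diagonal subsequence, $u_n(t)\rightharpoonup u(t)$ for all $t\le0$. Since $N$ is weakly sequentially continuous, $u$ is a solution. Write $v=u-z$.

By \eqref{energy},
\[
\|v_n(0)\|^2=e^{-2j}\|v_n(-jT)\|^2+2\int_{-jT}^0e^{2\delta t}\big[(f+y-\nu Lz,v_n)-(N(u_n),z)-\mathfrak q(v_n)\big]dt ,
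\]
where $\mathfrak q(v)=\nu\|\nabla v\|_2^2-\delta\|v\|^2$. This form is nonnegative, hence weakly lower semicontinuous. The other two terms in the bracket converge boundedly. The same identity holds for $v$, so Fatou's lemma gives
\[
\limsup_{n\to\infty}\|v_n(0)\|^2\le\|v(0)\|^2+4e^{-2j}r(\theta_{-jT}\omega)^2 .
\]
Letting $j\to\infty$, we see that the weak convergence $v_n(0)\rightharpoonup v(0)$ is strong.
\end{proof}

The last estimate concerns differences of solutions, in which the noise cancels.

\begin{lem}\label{cover}
There is a deterministic $C_0$ with the following property. Let $R\ge1$, let $Y\subset V$ have diameter at most $\eps\le e^{-C_0R^2}$, and suppose that all solutions starting in $Y$ are bounded by $R$ on $[0,T]$. Then $\Phi(T,\omega,Y)$ is covered by at most $e^{C_0R^{12}}$ sets of diameter at most $0.9\,\eps$.
\end{lem}

\begin{proof}
Fix one solution $\bar u$ starting in $Y$. Let $u_1,u_2$ be any two such solutions, and put $w=u_1-u_2$. By \eqref{lip},
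\begin{equation}\label{wlip}
\|w'\|\le cR^2\|w\|,\qquad\|w(t)\|\le e^{cR^2}\eps\quad\text{on }[0,T].
\end{equation}
Since $\int wF'(0)\cdot\nabla w=0$, we have $(N(u_1)-N(u_2),w)=\int w\,\mathbf a\cdot\nabla w$ with $\mathbf a=\int_0^1F'(u_2+sw)\,ds-F'(0)$. By \eqref{Fprime},
\[
|\mathbf a|\le\delta/8+c\big(\bar u^2+|u_1-\bar u|^2+|u_2-\bar u|^2\big).
\]
If $C_0$ is large, \eqref{wlip} applied to $u_i-\bar u$ gives $\|\mathbf aw\|_2\le\frac\delta4\|w\|+c\|\bar u^2w\|_2$. Hence
\begin{equation}\label{wdiff}
\frac d{dt}\|w\|^2+\delta\|w\|^2\le c_1\|\bar u^2w\|_2^2 .
\end{equation}

Divide $[0,T]$ into $n=\lceil MR^4\rceil$ intervals $[t_i,t_{i+1}]$ of length $h$, where $M$ is a large constant, and write $w_i=w(t_i)$. On the $i$th interval \eqref{wlip} gives $\|w-w_i\|\le cM^{-1}R^{-2}\|w_i\|$. For large $M$ we therefore have, on this interval,
\[
\|w\|^2\ge\tfrac78\|w_i\|^2,\qquad2c_1\|\bar u^2(w-w_i)\|_2^2\le\tfrac\delta8\|w_i\|^2 .
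\]
Integrating \eqref{wdiff}, we find
\[
\|w_{i+1}\|^2\le\big(1-\tfrac34\delta h\big)\|w_i\|^2+h\int_Qq_iw_i^2,\qquad
q_i=\frac{2c_1}h\int_{t_i}^{t_{i+1}}\bar u^4\,dt .
\]
Here $\|q_i\|_{3/2}\le2c_1R^4$. Proposition \ref{clr} with $\eta=\delta/4$ provides projections $\Pi_i$ of rank at most $cR^6$, depending only on $\bar u$, such that
\[
\|w_{i+1}\|^2\le(1-\delta h/2)\|w_i\|^2+chR^4\|\Pi_iw_i\|^2 .
\]
Since $\delta T=1$, iteration gives
\begin{equation}\label{squeeze}
\|w(T)\|^2\le e^{-1/2}\eps^2+cR^4\max_i\|\Pi_iw_i\|^2 .
\end{equation}

In orthonormal bases, the vectors $\Pi_i(u_1-\bar u)(t_i)$ have at most $cR^{10}$ coordinates altogether, each bounded by $e^{cR^2}\eps$. Cut the range of each coordinate into intervals of length $c_2\eps R^{-5}$. This partitions $Y$ into at most $e^{C_0R^{12}}$ classes. If $c_2$ is small and $u_1,u_2$ start in the same class, the last term of \eqref{squeeze} is at most $0.2\,\eps^2$. Finally, $e^{-1/2}+0.2<0.81$.
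\end{proof}

\section{Random attractors}

Under \eqref{poincare}, \eqref{growth} and either (A) or (B), Lemmas \ref{absorb} and \ref{compact} and Proposition \ref{abstract} give a unique $\cD$-random attractor $\cA\subseteq K$. It remains to bound its dimension and to show that \eqref{poincare} is needed.

\begin{lem}\label{dimension}
Almost surely, $\dim_f\cA(\omega)\le C_0\,\E(2r)^{12}/\log(10/9)$.
\end{lem}

\begin{proof}
Put $R=2r$. Since $r\geq\rho$, solutions starting in $\cA(\omega)$ are bounded by $R(\omega)$ on $[0,T]$. As $R^2$ is integrable, $R(\theta_{jT}\omega)^2/j\to0$ almost surely. Also $\cA(\omega)$ is compact. Hence there are constants $\eps_*>0$ and $n_*$ for which the following event $\Omega_*$ has positive probability: $\cA(\omega)$ is covered by $n_*$ open balls of diameter $\eps_*$, and
\[
0.9^j\eps_*\le\exp\big(-C_0R(\theta_{jT}\omega)^2\big)\quad\text{for all }j\ge0 .
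\]
Suppose that $\theta_{-nT}\omega\in\Omega_*$. By invariance and $n$ applications of Lemma \ref{cover}, $\cA(\omega)$ is covered by at most
\[
n_*\exp\Big(C_0\sum_{j=1}^nR(\theta_{-jT}\omega)^{12}\Big)
\]
sets of diameter at most $0.9^n\eps_*$. By the ergodic theorem, almost surely the sum is $n\,\E R^{12}+o(n)$, and the admissible $n$ form a sequence of positive density. The ratio of consecutive terms of this sequence therefore tends to $1$, and the bound follows.
\end{proof}

\begin{lem}\label{necessary}
Assume \eqref{growth}, and suppose that \eqref{poincare} fails. Let $B_1$ be the closed unit ball of $V$. For all $t\ge0$ and $\omega\in\Omega$, the Hausdorff semidistance from $\Phi(t,\omega,B_1)$ to any nonempty compact set is at least $1$.
\end{lem}

\begin{proof}
Choose $\phi_n\in V$ with $\|\phi_n\|=1$ and $\|\nabla\phi_n\|_2\to0$. Then $\|\phi_n\|_6\to0$, so $\phi_n\rightharpoonup0$. Let $u=\Phi(\cdot,\omega,0)$. We have $\|L\phi_n\|\le\|\nabla\phi_n\|_2$ and, by \eqref{Fprime},
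\[
\|N(u+\phi_n)-N(u)\|\le\eta+\big(|F'(0)|+c_\eta(1+\|u\|^2)\big)\|\nabla\phi_n\|_2\quad\text{for every }\eta>0 .
\]
So $u+\phi_n$ satisfies \eqref{eq} up to an error that tends to zero uniformly on $[0,t]$. By \eqref{lip} and Gronwall's lemma, $\Phi(t,\omega,\phi_n)-u(t)-\phi_n\to0$ in $V$. Finally, $\|u(t)+\phi_n-x\|^2\ge1+2(u(t)-x,\phi_n)$, and the right side tends to $1$ uniformly for $x$ in a compact set.
\end{proof}

Together with Lemma \ref{global}, these results prove the main theorem.

\begin{thm}\label{main}
Let $Q\subseteq\R^3$ be a nonempty open set, let $g\in H^{-1}(Q)$, let $W$ be a Wiener process in $H^{-1}(Q)$, and let $F$ satisfy \eqref{growth}. Then \eqref{bbm} generates a continuous random dynamical system $\Phi$ on $H_0^1(Q)$.

{\rm(i)} Suppose that \eqref{poincare} holds, together with {\rm(A)} or {\rm(B)}; these two conditions are automatic if $F(s)=o(|s|^3)$. Then $\Phi$ has a unique $\cD$-random attractor $\cA$ in $H_0^1(Q)$. Its fractal dimension is almost surely bounded by a finite deterministic constant, and $\sup_{u\in\cA(\omega)}\|u\|$ has moments of all orders.

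{\rm(ii)} If \eqref{poincare} fails, then no family of compact sets attracts the unit ball.
\end{thm}

\section{Supercritical nonlinearities}

In this section $Q$ is any nonempty open set, $\nu>0$, $p>3$ and $W=0$. A \emph{strong solution} on an interval is a $C^1$ function $u$ with values in $V$ such that $F(u)$ is continuous in $L^2$ and $u'=-\nu Lu+N(u)+f$.

We may assume that $0\in Q$. Fix a ball $B$ centered at $0$, of radius at most $1$, with $3B\subset Q$. Fix also $\chi\in C_c^\infty(Q;[0,1])$ equal to $1$ on $2B$. For a unit vector $\ve$ put
\[
Gj=-A^{-1}(\ve\cdot\nabla j),\qquad k(x)=\frac{\ve\cdot x}{4\pi|x|^3},\qquad O=\{1<|x|<2\}.
\]
Then $\|Gj\|\le\|j\|_2$, and $N(u)=G\varphi(u)$ when $F=\varphi\ve$.

\begin{lem}\label{elliptic}
{\rm(i)} For $h\in L^2(Q)$, $\|A^{-1}h\|_\infty\le\min\{c\|h\|_2,\|h\|_\infty\}$.

{\rm(ii)} For $j\in L^2(B)$, $\|Gj-k*j\|_{L^\infty(\R^3)}\le c\|j\|_2$. Moreover, $G:L^\infty(B)\to L^2\cap L^\infty$ is compact.

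{\rm(iii)} For $j\in L^2(Q)\cap L^\infty(Q)$, $\|Gj\|_\infty\le c(\|j\|_2+\|j\|_\infty)$.
\end{lem}

\begin{proof}
The maximum principle gives $|A^{-1}h|\le\frac{e^{-|x|}}{4\pi|x|}*|h|$, which proves (i). Since $\Delta(k*j)=\ve\cdot\nabla j$, for $j\in L^2(B)$ we have
\[
Gj=\chi\,(k*j)-A^{-1}\big[(\chi-\Delta\chi)(k*j)-2\nabla\chi\cdot\nabla(k*j)\big].
\]
The functions $1-\chi$ and $\nabla\chi$ vanish on $2B$, so (ii) follows from (i) and the Arzel\`a-Ascoli theorem.

For (iii), let $m(l)$ be the measure of $\{Gj>l\}$. Testing the equation for $Gj$ with $(Gj-l)_+$ gives $(l'-l)^6m(l')\le\|j\|_\infty^6m(l)^3$ for $l'>l>0$. Also $m(\|j\|_2)\le1$. Stampacchia's iteration \cite[Lemma 4.1]{St} now gives $Gj\le\|j\|_2+c\|j\|_\infty$. The same argument applies to $-j$.
\end{proof}

For a bounded real function $\beta$ supported in $O$, let $K_\beta\phi=k*(\beta\phi)$. This operator is compact on $L^\infty(\R^3)$ and on $L^\infty(O)$, with the same nonzero eigenvalues on both spaces, and $\|K_\beta\|\le c\|\beta\|_4$. Both counterexamples rest on the following instability.

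\begin{lem}\label{unstable}
There is $\beta\in C_c^\infty(O)$ such that $K_\beta$ has an eigenvalue with positive real part. The same is true for some $\beta$ of the form $p|U_0|^{p-2}U_0$ with $U_0\in C_c^\infty(O)$.
\end{lem}

\begin{proof}
Let $D$ be the unit ball. Consider first $\beta=1_{D+d\ve}-1_{D-d\ve}$ with $d$ large. The operator $\phi\mapsto k*(\beta\phi)$ preserves functions that are odd under the reflection $\bar x=x-2(\ve\cdot x)\ve$. On such functions, restricted to $D+d\ve$ and translated to $D$, it acts in $L^2(D)$ as
\[
S_d\psi(x)=S\psi(x)+\int_Dk(2d\ve+x-\bar y)\psi(y)\,dy,\qquad S\psi(x)=\int_Dk(x-y)\psi(y)\,dy .
\]
The second kernel equals $(16\pi d^2)^{-1}+O(d^{-3})$. The operator $S$ is compact and skew-adjoint, and $S1=\ve\cdot x/3\ne0$. So $S$ has a nonzero, purely imaginary eigenvalue whose orthogonal eigenprojection $\Pi$ satisfies $\Pi1\ne0$. By first-order perturbation theory \cite[Sections II.2 and VII.1]{Ka}, the sum of the nearby eigenvalues of $S_d$ is $\operatorname{tr}(\Pi S_d\Pi)+O(d^{-4})$. Its real part is
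\[
(16\pi d^2)^{-1}\|\Pi1\|_2^2+O(d^{-3}),
\]
which is positive for large $d$. Thus $S_d$ has an eigenvalue with positive real part. The eigenfunction is bounded, because convolution with $k$ maps $L^2$ to $L^4$ and $L^4$ to $L^\infty$ on bounded sets.

A dilation and a translation move both balls into $O$, and multiply the eigenvalue by a positive number. The eigenvalue stays in the right half-plane under small $L^4$ perturbations of $\beta$ supported in $O$. This gives both assertions.
\end{proof}

For such a $\beta$ we fix $\mu>0$ so that $K_\beta$ has no spectrum on the line $\operatorname{Re}=\mu$ and some spectrum to the right of it.

\begin{thm}\label{nonuniq}
For every $p>3$ there are a bounded smooth $F$ with $F(0)=0$ and $|F'(s)|\le c|s|^{p-1}$, and a force $g\in H^{-1}(Q)$, such that \eqref{bbm} with $W=0$ has two different strong solutions on an interval $[0,t_0]$ with the same initial value.
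\end{thm}

A bounded flux satisfies (A). So it is the exponent in \eqref{growth} itself that cannot be raised.

\begin{proof}
Fix $\alpha\in(\frac1{p-1},\frac12)$ and put $a=\alpha(p-1)-1>0$. Let $\beta\in C_c^\infty(O)$ be as in Lemma \ref{unstable}, and let $0<\eps<1/(1+a)$ be small. For $\ell>0$ define
\[
K^\ell\phi=k*\big(\ell^{-1}\beta(\cdot/\ell)\phi\big)\quad\text{on }L^\infty(\R^3).
\]
These operators are conjugate to $K_\beta$ by dilations, which are isometries. Also $\|K^\ell-K^{\ell'}\|\to0$ uniformly as $\ell'/\ell\to1$. We build a steady state near which a perturbation $w$ approximately obeys $w'=\ell^{-a}K^\ell w$, with $\ell=\|w\|_\infty^\eps$.

\emph{Step 1: the flux and the steady state.}
Choose finitely many disjoint closed cubes in $O$, with centers $x_i$ and diameters at most $\eps$, that cover $O$ up to measure $\eps$. Choose distinct numbers $s_i\in(1,2^\alpha)$. Let $U_*:\overline O\to[1,2^\alpha]$ be smooth, equal to $s_i$ on the $i$th cube, to $2^\alpha$ near $|x|=1$, and to $1$ near $|x|=2$. Extend it to $\R^3\setminus\{0\}$ by $U_*(x/2)=2^\alpha U_*(x)$. Since $\alpha<1/2$, the function $U=\chi U_*$ belongs to $V$.

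For $x\ne0$ put
\[
J(x,s)=|s|^{-\eps(1+a)}\beta\big(x/|s|^\eps\big)\,s,\qquad J(x,0)=0 .
\]
This function vanishes unless $|x|/2<|s|^\eps<|x|$. It is therefore smooth in $s$, and with $c$ independent of $\eps$,
\begin{equation}\label{J}
|\partial_sJ|\le c|x|^{-1-a},\qquad|J|\le c|x|^{-1-a+1/\eps}.
\end{equation}
Take $n_0$ so large that $2^{-n_0}O\subset B$ and that, for each $n\ge n_0$, the numbers $2^{n\alpha}$, $2^{n\alpha}s_i$, $2^{(n+1)\alpha}$ are at mutual distances greater than $2$. Define
\[
\varphi(2^{n\alpha}s_i+s)=J(2^{-n}x_i,s)\qquad(|s|\le1,\ n\ge n_0),
\]
and $\varphi=0$ elsewhere. Then $\varphi$ is smooth. By \eqref{J} it tends to zero at infinity, and $|\varphi'(s)|\le c|s|^{(1+a)/\alpha}=c|s|^{p-1}$. Let $F=\varphi\ve$ and $g=A(\nu LU-N(U))$, so that $U$ is a stationary strong solution.

As long as $\|w\|_\infty\le1$, the equation for $w=u-U$ is
\begin{equation}\label{weq}
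w'=-\nu Lw+Gj(w),\qquad j(w)=1_B\big(\varphi(U+w)-\varphi(U)\big).
\end{equation}
We study \eqref{weq} in $X_0=L^2(Q)\cap L^\infty(Q)$. By Lemma \ref{elliptic}, $L$ is bounded on $X_0$. Since $\varphi$ is bounded and uniformly continuous, $w\mapsto Gj(w)$ is continuous with precompact range in $X_0$. Duhamel's formula and Schauder's theorem thus give solutions on every finite interval. By the Arzel\`a-Ascoli theorem, a sequence of solutions with convergent initial values has a subsequence that converges uniformly to a solution.

\emph{Step 2: the approximate equation.}
We claim that for each $\eta>0$ and all sufficiently small $\eps$ there is $r_*\in(0,1]$ such that
\begin{equation}\label{approx}
\big\|\ell^a\big(-\nu Lw+Gj(w)\big)-K^\ell w\big\|_\infty\le\eta r
\quad\text{whenever }0<r=\|w\|_\infty\le r_*,\ \ \ell=r^\eps .
\end{equation}
On the shell $2^{-n}O$, only the pieces of $\varphi$ with index $n$ contribute to $j=j(w)$. So \eqref{J} gives, with $c$ independent of $\eps$,
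\begin{equation}\label{jbound}
|j(x)|\le c|x|^{-1-a}\min\{r,(2|x|)^{1/\eps}\}\le cr(\ell+|x|)^{-1-a}.
\end{equation}
Hence $\ell^a\|j\|_2/r\le c\,\big\||x|^{-1}(1+|x|/\ell)^{-a}\big\|_{L^2(B)}\to0$ as $\ell\to0$. Also $\|Lw\|_\infty\le2r$. By Lemma \ref{elliptic}(ii) and scaling, it remains to make $\|k*\Gamma\|_\infty$ small, where
\[
\Gamma(y)=r^{-1}\big(\ell^{1+a}j(\ell y)-\beta(y)w(\ell y)\big).
\]

Suppose that $\ell y$ lies in one of the rescaled cubes with $n\ge n_0$, and let $\ell y'$ be its center. Then $|y'-y|\le\eps|y|$. With $s=w(\ell y)/r\in[-1,1]$,
\[
\Gamma(y)=s\big(|s|^{-\eps(1+a)}\beta(y'/|s|^\eps)-\beta(y)\big).
\]
This tends to zero as $\eps\to0$, uniformly for $|s|\le1$ and bounded $y$. In a fixed ball, the remaining points $y$ have measure $O(\eps)$ once $\ell$ is small in terms of $n_0$. Thus $\Gamma\to0$ locally in measure, uniformly in $w$, when first $r_*$ and then $\eps$ tends to zero.

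By \eqref{jbound}, $|\Gamma|\le c(1+|y|)^{-1-a}$. So $\Gamma\to0$ in $L^q\cap L^4$ for some $q\in(1,3)$. Since $k\in L^{q'}+L^{4/3}$, this proves \eqref{approx}.

\emph{Step 3: growth in a cone.}
Let $P_\ell$ be the Riesz projection of $K^\ell$ for $\operatorname{Re}>\mu$, and put
\[
\Lambda_\ell(\phi)=\|P_\ell\phi\|_\infty-\|(I-P_\ell)\phi\|_\infty\le\|\phi\|_\infty .
\]
Fix $\Theta$ so large that $e^{-\mu\Theta}e^{\Theta K_\beta}$ expands norms by a factor at least $7$ on the range of $P_1$, and does not expand them on its kernel. Then, for all $\ell$,
\begin{equation}\label{cone}
\Lambda_\ell(\phi)\ge0\quad\Longrightarrow\quad\Lambda_\ell(e^{\Theta K^\ell}\phi)\ge6\|P_\ell\phi\|_\infty\ge3\|\phi\|_\infty .
\end{equation}

Put $c_0=2(\|K_\beta\|+1)\Theta$ and take $\eta\le1$. Let $w$ solve \eqref{weq}, and write $r(t)=\|w(t)\|_\infty$ and $\ell(t)=r(t)^\eps$. Suppose that at some time $t_1$ their values $r_1,\ell_1$ satisfy
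\[
0<r_1<e^{-c_0}r_*,\qquad\Lambda_{\ell_1}(w(t_1))\ge0 .
\]
Let $t_2=t_1+\Theta\ell_1^a$. While $r\le r_*$ and $(\ell_1/\ell)^a\le2$, estimate \eqref{approx} gives $\|w'\|_\infty\le c_0r/(\Theta\ell_1^a)$. For small $\eps$, a continuity argument then shows that on all of $[t_1,t_2]$,
\[
|\log(r/r_1)|\le c_0,\qquad|\log(\ell/\ell_1)|\le\eps c_0 .
\]
Consequently $\ell_1^aw'=K^{\ell_1}w+o(1)r_1$ in $L^\infty$ on this interval. Here $o(1)\to0$ as $\eta,\eps\to0$, uniformly in $w$ and $t_1$. It follows that
\[
w(t_2)=e^{\Theta K^{\ell_1}}w(t_1)+o(1)r_1,\qquad\|P_{\ell(t_2)}-P_{\ell_1}\|=o(1).
\]
We now fix $\eta$ and $\eps$ small. By \eqref{cone},
\begin{equation}\label{double}
r(t_2)\ge\Lambda_{\ell(t_2)}(w(t_2))\ge2r_1 .
\end{equation}

\emph{Step 4: a second solution.}
The projection $P_1$ is real, and its range consists of continuous functions that vanish at infinity. So there is a real $\xi\in C_c^\infty(\R^3)$ with $\|\xi\|_\infty=1$ and $\Lambda_1(\xi)>0$. For large $m$, let $w_m$ solve \eqref{weq} with $w_m(0)=m^{-1}\xi(m^\eps x)$. We can iterate \eqref{double} until $\|w_m\|_\infty\ge e^{-c_0}r_*$. The norm at least doubles at each step, so this takes time at most
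\[
t_*=\Theta/(1-2^{-\eps a}),
\]
which does not depend on $m$. Since $w_m(0)\to0$ in $X_0$, a subsequence converges in $C([0,t_*];X_0)$ to a solution $w$ with $w(0)=0$ and $\max_t\|w(t)\|_\infty\ge e^{-c_0}r_*$.

By Duhamel's formula, $w(t)=\int_0^te^{-\nu(t-s)L}Gj(w(s))\,ds$, so $w$ is $C^1$ in $V$. Let $t_0$ be the first time at which $\|w\|_\infty=e^{-c_0}r_*$. Then $U$ and $U+w$ are different strong solutions on $[0,t_0]$.
\end{proof}

The flux above was built for the purpose. For the power nonlinearity itself, finite dimensionality breaks down at the same exponent.

\begin{thm}\label{infdim}
Let $p>3$ and $F(s)=s\vb+|s|^p\ve$, where $\vb\in\R^3$ and $|\ve|=1$. Let $W=0$. There is $g\in H^{-1}(Q)$ such that the set
\[
\mathcal M=\{u(0):u\text{ is a strong solution on }(-\infty,0],\text{ bounded in }V\}
\]
contains homeomorphic images of balls of every finite dimension. Consequently, no semigroup on $V$ whose trajectories include the strong solutions has a global attractor of finite fractal dimension.
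\end{thm}

\begin{proof}
Put $\alpha=1/(p-1)<1/2$ and $m(x)=1+|x|^{-\alpha}$. Consider the Banach spaces
\[
X=\{u\in V:u/m\in L^\infty\},\qquad Y=\{j\in L^2(Q):j/m^p\in L^\infty\}.
\]
Since $\alpha p=1+\alpha<3/2$, we have $m^p\in L^2(B)$, and $u\mapsto|u|^p$ is a $C^1$ map from $X$ to $Y$. The operator $G$ is bounded from $Y$ to $X$. Indeed, Lemma \ref{elliptic}(iii) applies to the part of $j$ outside $B$. For the part inside $B$, use Lemma \ref{elliptic}(ii) and the bound $|k|*|x|^{-1-\alpha}\le c|x|^{-\alpha}$. By Lemma \ref{elliptic}(i), $\mathcal S=-\nu L-A^{-1}\vb\cdot\nabla$ is bounded on $X$. So for $f\in X$ our equation,
\[
u'=\mathcal Su+G|u|^p+f,
\]
is an ordinary differential equation in $X$ with a $C^1$ vector field. Its solutions are strong solutions.

Take $\beta=p|U_0|^{p-2}U_0$ from Lemma \ref{unstable}. For small $\eps>0$ put $\ell_n=\eps^n$ and
\[
U=\sum_{n\ge1}\ell_n^{-\alpha}U_0(\cdot/\ell_n).
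\]
The terms have disjoint supports in $B$ and $V$-norms $O(\ell_n^{1/2-\alpha})$, so $U\in X$. Given $M>0$, choose $f\in X$ so that $MU$ is stationary, and let $g=Af$. The linearization at $MU$ is
\[
\mathcal L=M^{p-1}\mathcal K+\mathcal S,\qquad\mathcal Kw=G(p|U|^{p-2}Uw).
\]

Say that an operator has property (H) if it has no spectrum on $\operatorname{Re}=\mu$ and its Riesz projection for $\operatorname{Re}>\mu$ has infinite rank. This property is stable under perturbations of small norm. We show that $\mathcal K$ has it.

Let $Z=\ell^\infty(\mathbb N;L^\infty(O))$. Then $\mathcal K=\mathcal E\mathcal R$, where the bounded operators $\mathcal R:X\to Z$ and $\mathcal E:Z\to X$ are given by
\[
(\mathcal Rw)_n=\ell_n^\alpha w(\ell_n\,\cdot),\qquad
\mathcal E\phi=G\sum_n\ell_n^{-1-\alpha}(\beta\phi_n)(\cdot/\ell_n).
\]
By Lemma \ref{elliptic}(ii), for $y\in O$,
\[
(\mathcal R\mathcal E\phi)_n(y)=\sum_i(\ell_n/\ell_i)^\alpha\big(k*(\beta\phi_i)\big)(\ell_ny/\ell_i)+O(\ell_n^\alpha\|\phi\|_Z).
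\]
We have $|k*(\beta\phi_i)|(x)\le c(1+|x|)^{-2}\|\phi\|_Z$. So the $i$th term is at most $c\eps^{\alpha(n-i)}\|\phi\|_Z$ for $i<n$, and at most $c\eps^{(2-\alpha)(i-n)}\|\phi\|_Z$ for $i>n$. Thus $\mathcal R\mathcal E$ differs by $O(\eps^\alpha)$ from the diagonal operator $(\phi_n)\mapsto(K_\beta\phi_n)$, which has property (H). Fix $\eps$ so small that $\mathcal R\mathcal E$ has it too.

The operators $\mathcal R\mathcal E$ and $\mathcal E\mathcal R$ have the same nonzero spectrum, and $\mathcal E$ intertwines their Riesz projections. Moreover $\mathcal E$ is injective on the range of the first projection, because $\mathcal R\mathcal E$ is invertible there. Hence $\mathcal K$ has property (H), and so does $M^{1-p}\mathcal L$ when $M$ is large. Fix such an $M$.

Let $P_+$ be the corresponding projection of $\mathcal L$, let $P_-=I-P_+$, and put $\mu'=M^{p-1}\mu$. Write the equation for $w=u-MU$ as $w'=\mathcal Lw+\mathcal N(w)$, where $\mathcal N(0)=0$ and $\mathcal N'(0)=0$. For small real $\xi\in P_+X$, the Lyapunov-Perron equation
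\[
w(t)=e^{t\mathcal L}\xi+\int_0^te^{(t-s)\mathcal L}P_+\mathcal N(w)\,ds+\int_{-\infty}^te^{(t-s)\mathcal L}P_-\mathcal N(w)\,ds,\qquad t\le0,
\]
is solved by contraction in a small ball for the norm $\sup_{t\le0}e^{-\mu't}\|w(t)\|_X$. The solution depends continuously on $\xi$, and $P_+w(0)=\xi$. So $\xi\mapsto MU+w(0)$ is a continuous injection into $\mathcal M\subset V$. On every small closed finite-dimensional ball in $P_+X$ it is a homeomorphism onto its image.

Finally, a closed set that attracts all bounded sets contains $\mathcal M$, and fractal dimension is at least topological dimension.
\end{proof}

\end{document}
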